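\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\setlist[enumerate]{itemsep=0mm,label=\textit{(\alph*)}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hG}{\widehat G}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ext}{ext}

\title{Stress matrices, local connectivity and globally linked pairs}
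\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph are globally linked in $\RR^d$ if the edge lengths determine their distance in every generic $d$-dimensional framework. For nonadjacent vertices this requires $d+1$ internally disjoint paths between them. Garamvölgyi and Jordán call a rigid graph $d$-joined if this condition is also sufficient.

We characterize the graphs in which the condition is sufficient, for every $d$ and without assuming rigidity. They are the graphs for which the ranks of the rigidity matrix and of a stress matrix attain two explicit combinatorial upper bounds. In particular, a rigid graph on $n\ge d+1$ vertices is $d$-joined if and only if its generic frameworks have a stress matrix of rank $n-d-1-c_d(G)$, where $c_d(G)$ counts the independent partial reflections. This extends the Connelly--Gortler--Healy--Thurston theorem and gives a randomized polynomial-time recognition algorithm.

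We also show that the corresponding statement for a single pair fails in every dimension $d\ge3$, which disproves a conjecture of Garamvölgyi and one of Garamvölgyi and Jordán. Finally, we prove the conjecture of the latter authors on gluing along two vertices.
\end{abstract}

\section{Introduction}

No combinatorial description is known of the graphs that are globally rigid in $\RR^d$ when $d\ge3$. Here a \emph{framework} $(G,p)$ consists of a graph $G=(V,E)$ and a map $p:V\to\RR^d$, and $G$ is \emph{globally rigid in $\RR^d$} if the edge lengths determine each of its generic frameworks up to congruence. The planar case was settled by Jackson and Jordán \cite{JJ}. For general $d$ there is an algebraic criterion, due to Connelly \cite{Con05} and to Gortler, Healy and Thurston \cite{GHT}: a graph on $n\ge d+2$ vertices is globally rigid in $\RR^d$ if and only if its generic frameworks have a stress matrix of rank $n-d-1$.

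Jackson, Jordán and Szabadka \cite{JJS} introduced a local version of the problem. A pair $\{u,v\}$ is \emph{globally linked in $G$ in $\RR^d$} if the edge lengths determine the distance between $u$ and $v$ in every generic framework. Garamvölgyi \cite{G} gave a sufficient condition in terms of stresses, called being \emph{$d$-stress-linked}, and conjectured that it is also necessary; see \cite{GJJ} for further work on this notion. Recently Jordán and Tanigawa \cite{JT26} characterized the globally linked pairs in the plane and confirmed this conjecture for $d=2$. For $d\ge3$ the globally linked pairs are known in special families, such as braced triangulations \cite{JT19} and body-bar graphs \cite{JT26}.

If two vertices are separated by at most $d$ others, then reflecting one side of the separator changes their distance \cite{H}. Garamvölgyi and Jordán \cite{GJ} studied the graphs in which this is the only obstruction, that is, the graphs with the following property.
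\begin{equation}\label{star}\tag{$*$}
\begin{minipage}{0.85\linewidth}\itshape
Every nonadjacent pair joined by $d+1$ internally disjoint paths in $G$ is globally linked in $G$ in $\RR^d$.
\end{minipage}
\end{equation}
They call a rigid graph on at least $d+1$ vertices \emph{$d$-joined} if it satisfies \eqref{star}. Write $c_d(G)=\sum_S(b_G(S)-1)$, where $S$ ranges over the sets of $d$ vertices and $b_G(S)$ is the number of components of $G-S$. Their main results say that $G$ is $d$-joined if and only if every generic framework is determined up to partial reflections, and if and only if every generic framework has exactly $2^{c_d(G)}$ equivalent frameworks up to congruence \cite[Theorems 4.5 and 4.6]{GJ}. These conditions refer to all generic frameworks and all frameworks equivalent to them, and they do not provide a test. Recognition was left open in \cite{GJ}; for $d=2$ it now follows from \cite{JT26}.

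Our main result, Theorem \ref{thm:main}, characterizes \eqref{star} for all graphs and all $d$ by linear algebra at a single generic framework. We define two numbers $\rho_d(G)$ and $\tau_d(G)$ from the local connectivities of $G$, which bound the rank of the rigidity matrix and the rank of a stress matrix, respectively. We prove that $G$ satisfies \eqref{star} if and only if both bounds are attained. It follows that \eqref{star} is equivalent to its complex version and to its stress-linked version. For rigid graphs the result reads as follows: \emph{$G$ is $d$-joined if and only if its generic frameworks have a stress matrix of rank $n-d-1-c_d(G)$} (Corollary \ref{cor:rigid}). The case $c_d(G)=0$ is the criterion for global rigidity quoted above.

One would like to have such a theorem for each pair separately, and this is what Garamvölgyi's conjecture \cite[Conjecture 6.1]{G} asserts. We show that it is false for every $d\ge3$ (Theorem \ref{thm:counter}). The same example refutes \cite[Conjecture 5.2]{GJ}, according to which a nonadjacent globally linked pair lies in a connected component of the rigidity matroid.

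The proof of the main theorem has two ingredients. In Section \ref{sec:blocks} we show that every generic stress is a sum of stresses on the $(d+1)$-blocks, even when small separators cross. Stresses have been split along a single separator before, see \cite{Con11,G}. In Section \ref{sec:folds} we show that a block on which the stresses have deficient rank has a configuration at which a linearized measurement map folds. Here we borrow from \cite{GHT} the restriction to a stress kernel, properness, and the observation that flat configurations have codimension at least two. Their degree argument is replaced by the fold, which we transfer to the whole graph in Section \ref{sec:main}. Equivalent frameworks are then produced by the classical averaging method, see \cite{CW}.

In Section \ref{sec:concluding} we prove \cite[Conjecture 5.7]{GJ} on gluing along two vertices, describe the recognition algorithm, and state what remains open.

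\section{Preliminaries}

Throughout, $d\ge1$ is fixed, $G=(V,E)$ is a finite simple graph, and $n=|V|$.

\subsection{Separations and blocks}

A \emph{small separation} of $G$ is a pair $(V_1,V_2)$ with $V_1\cup V_2=V$ and $|V_1\cap V_2|\le d$ such that no edge joins $V_1-V_2$ to $V_2-V_1$. It \emph{separates} each vertex of $V_1-V_2$ from each vertex of $V_2-V_1$.

Let $\hG$ be obtained from $G$ by adding an edge between any two nonadjacent vertices that are joined by $d+1$ internally disjoint paths. A \emph{block} is a maximal clique of $\hG$; these are the $(d+1)$-blocks of \cite{GJ}. A block is \emph{large} if it has at least $d+2$ vertices, and $\cB$ denotes the set of large blocks. We put
\[
\rho_d(G)=|E(\hG)|-\sum_{B\in\cB}\binom{|B|-d}{2},\qquad
\tau_d(G)=\sum_{B\in\cB}(|B|-d-1).
\]

\begin{lemma}\label{lem:sep}
Two distinct vertices are nonadjacent in $\hG$ if and only if some small separation separates them. Every block lies in one of the sides of every small separation. For distinct blocks $B_1,B_2$ there is a small separation with $B_1\subseteq V_1$ and $B_2\subseteq V_2$.
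\end{lemma}
\begin{proof}
The first statement is Menger's theorem, and it implies the second. For the third, separate a vertex of $B_1$ from a vertex of $B_2$ that is not adjacent to it in $\hG$.
\end{proof}

\subsection{Strains and stresses}

We identify a \emph{configuration} $q:V\to\RR^d$ with its coordinate functions $q^1,\dots,q^d\in\RR^V$. For a subspace $K\subseteq\RR^V$, the configurations with all coordinate functions in $K$ form the space $K^d$. A configuration is \emph{generic} if its $dn$ coordinates are algebraically independent over $\QQ$. For functions $z,z'\in\RR^V$ and configurations $q,\delta$, define vectors indexed by the vertex pairs by
\[
m(z,z')_{uv}=(z(u)-z(v))(z'(u)-z'(v)),\qquad m(q,\delta)=\sum_j m(q^j,\delta^j),\qquad m(q)=m(q,q).
\]
A subscript $H$ restricts such a vector to the edges of a graph $H$, and a subscript $X$ restricts it to the pairs inside a vertex set $X$. The frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $m_G(p)=m_G(q)$. The averaging method rests on the identity
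\begin{equation}\label{eq:avg}
m(q+s\delta)-m(q-s\delta)=4s\,m(q,\delta).
\end{equation}

The \emph{rigidity matrix} of $(H,q)$ is the matrix of the map $\delta\mapsto m_H(q,\delta)$. Its kernel consists of the \emph{infinitesimal motions}, and we call the vectors in its image \emph{strains}. Its rank at generic $q$, which is the largest possible, is denoted by $r_d(H)$. A \emph{stress} is a vector $\omega\in\RR^{E(H)}$ orthogonal to all strains. Its \emph{stress matrix} $\Omega$ is defined by $z^T\Omega z'=\langle\omega,m_H(z,z')\rangle$.

We write $s_d(G)$ for the largest rank of a stress matrix of a generic framework of $G$. Like every rank defined by linear algebra over the field $\QQ(p)$, it does not depend on the generic configuration $p$.

For $X\subseteq V$ let $\Aff(q,X)\subseteq\RR^X$ be the span of the restrictions of $1,q^1,\dots,q^d$. Its orthogonal complement $\Dep(q,X)$ is the space of affine dependencies, which we extend by zero to $V$. The stress matrices of $(H,q)$ are exactly the symmetric matrices that vanish at the nonadjacent pairs and have their columns in $\Dep(q,V)$.

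Let $\Str(q,X)$ be the space of strains of the complete framework on $X$. It depends only on $\Aff(q,X)$. We say that $q$ is \emph{spanning on $X$} if $q(X)$ affinely spans $\RR^d$. In this case the stresses of the complete framework on $X$ form a space of dimension $\binom{|X|-d}{2}$. Its infinitesimal motions are trivial, so their coordinate functions lie in $\Aff(q,X)$.

Finally, $\cE_X$ denotes the cone generated by the vectors $m_X(z,z)$, $z\in\RR^X$. Passing to Gram matrices identifies it linearly with the cone of positive semidefinite matrices of order $|X|-1$.

\subsection{Globally linked pairs}

The pair $\{u,v\}$ is \emph{globally linked in $G$ in $\RR^d$} if $m(p)_{uv}=m(q)_{uv}$ whenever $p$ is generic and $(G,q)$ is equivalent to $(G,p)$. Allowing complex configurations, with the same formula for $m$, gives the stronger notion of being \emph{globally linked in $\CC^d$}.

The pair is \emph{linked} if $r_d(G+uv)=r_d(G)$. Globally linked pairs are linked, because at a generic framework every infinitesimal motion is tangent to a curve of equivalent frameworks \cite{AR}. The pair is \emph{$d$-stress-linked} if it is linked and, for generic $p$, the stress matrices of $(G,p)$ have the same common kernel as those of $(G+uv,p)$.

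\begin{theorem}\label{thm:G}\cite[Theorem 4.2]{G}
Every $d$-stress-linked pair is globally linked in $\CC^d$, and hence in $\RR^d$.
\end{theorem}

We also use the basic dimension theory of semialgebraic sets \cite{BCR}. Semialgebraic maps do not increase dimension. A semialgebraic set with empty interior is nowhere dense. A semialgebraic set of dimension at most $k$ is a smooth $k$-manifold outside a relatively closed subset of smaller dimension. A semialgebraic set of codimension at least two does not disconnect $\RR^N$.

\section{Stresses and blocks}\label{sec:blocks}

Call a configuration \emph{proper} if any $d$ or fewer of its points are affinely independent, and \emph{nondegenerate} if it is also spanning on every large block. Let
\[
\cA(q)=\{z\in\RR^V: z|_B\in\Aff(q,B)\text{ for all }B\in\cB\}.
\]
Thus $\cA(q)^d$ consists of the configurations that are affine images of $q$ on each large block.

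\subsection{Affine dependencies}

\begin{lemma}\label{lem:dep}
Let $q$ be proper and let $B_0$ be a block.
\begin{enumerate}
\item The spaces $\Dep(q,B)$, $B\in\cB$, are linearly independent. Hence $\dim\cA(q)=n-\tau_d(G)$ if $q$ is nondegenerate.
\item Every function on $B_0$ extends to some $z\in\RR^V$ with $z|_B\in\Aff(q,B)$ for all $B\in\cB-\{B_0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that if $y_B\in\Dep(q,B)$ for $B\in\cB-\{B_0\}$ and $\sum y_B$ is supported on $B_0$, then every $y_B$ is zero. This gives \textit{(a)} directly and \textit{(b)} by taking orthogonal complements.

We use induction on the number of nonzero terms, for all $B_0$ at once. Suppose that $y_{B_1}\neq0$, and take a small separation with $B_0\subseteq V_1$ and $B_1\subseteq V_2$. The sum $y$ of the terms with $B\subseteq V_2$ is supported on $V_2$. It is also supported on $V_1$, since the full sum and all the other terms are. So $y$ is an affine dependency of at most $d$ points, and $y=0$. The terms of $y$ other than $y_{B_1}$ therefore have a sum supported on $B_1$. They vanish by induction, and then $y_{B_1}=0$, a contradiction.
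\end{proof}

\subsection{Crossing separations}

A nondegenerate configuration $q$ is \emph{tidy} if every stress of $(\hG,q)$ is a sum of stresses of the complete frameworks on the large blocks. The summands are unique, by Lemma \ref{lem:dep}\textit{(a)} applied to the columns of the stress matrices. We shall need tidy configurations in which the affine types of the blocks are prescribed and not generic.

A \emph{tie} for four subspaces of a vector space is a subspace of dimension $2w>0$ that meets each of them in dimension exactly $w$. The next lemma is proved in Appendix \ref{app} by a dimension count of the kind used for general representations of quivers \cite{Sch}.

\begin{lemma}\label{lem:four}
Let $X,Y,P,Q$ be subspaces of an $N$-dimensional real vector space with $\dim X+\dim Y<N$, $\dim P+\dim Q<N$ and $P\cap Q=0$. Suppose that for each $R\in\{P,Q\}$ either $X\cap R=0$ or $\dim(X+R)\ge N-1$. Then there are subspaces $Y',P',Q'$, arbitrarily close to $Y,P,Q$, such that $P'\cap X=P\cap X$, $Q'\cap X=Q\cap X$, and $X,Y',P',Q'$ have no tie.
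\end{lemma}

\begin{theorem}\label{thm:tidy}
If $q^*$ is nondegenerate, then the tidy configurations are dense in $\cA(q^*)^d$.
\end{theorem}
\begin{proof}
Let $\mathcal O$ be the set of nondegenerate $q\in\cA(q^*)^d$ in which every block that is not large is affinely independent. It is open and dense, since $q^*\in\cA(q^*)^d$ and by Lemma \ref{lem:dep}\textit{(b)}.

Given small separations $(V_1,V_2)$ and $(V_1',V_2')$, put $S=V_1\cap V_2$, $S'=V_1'\cap V_2'$ and
\[
C=S\cap S',\quad X=S-V_2',\quad Y=S-V_1',\quad P=S'-V_2,\quad Q=S'-V_1.
\]
For $q\in\mathcal O$, let $U$ be the quotient of $\RR^{d+1}$ by the vectors $(1,q(c))$, $c\in C$. Let $\bar v\in U$ be the image of $(1,q(v))$, and let $\bar X,\bar Y,\bar P,\bar Q$ be the subspaces spanned by the four sets. Call $q$ \emph{tied} if these subspaces have a tie for some pair of small separations.

\medskip\noindent\emph{The tied configurations are nowhere dense.}
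By semialgebraicity it suffices to fix the two separations and to destroy all ties by a small perturbation of a given $q\in\mathcal O$. By symmetry we may assume that $Y$ is the smallest of $X,Y,P,Q$.

Lemma \ref{lem:four} applies with $N=d+1-|C|$. Indeed, $S$ and $S'$ are affinely independent and have at most $d$ elements. If $\bar X\cap\bar P\ne0$, then $C\cup X\cup P$ is affinely dependent, so it has more than $d$ elements, and $\dim(\bar X+\bar P)\ge N-1$ because $q$ is proper. The same holds for $Q$. Let $Y',P',Q'$ be given by the lemma.

Every block lies in one of the four \emph{corners} $V_i\cap V_k'$. The corners overlap only in $S\cup S'$, which they meet in
\[
C\cup X\cup P,\qquad C\cup X\cup Q,\qquad C\cup Y\cup P,\qquad C\cup Y\cup Q.
\]
Choose points of $P$ that give a basis of a complement of $\bar P\cap\bar X$ in $\bar P$. Together with $C\cup X$ they are affinely independent. So an affine map close to the identity fixes $C\cup X$ and moves them to points whose images lie in $P'$. This map carries $\bar P$ to $P'$, and we apply it to the first corner. Treat the second corner in the same way, using $Q'$. Move the points of $Y$ slightly so that they span $Y'$.

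The last two corners meet $S\cup S'$ in at most $|S'|\le d$ points each, so the moves made so far extend to affine maps close to the identity on these corners. Every block has been moved affinely. Hence the new configuration lies in $\cA(q^*)^d$, and its four subspaces have no tie.

\medskip\noindent\emph{If $q\in\mathcal O$ is not tied, then it is tidy.}
Let $\Omega\ne0$ be a stress matrix of $(\hG,q)$ and let $Z$ index its nonzero rows. We use induction on $|Z|$. If $Z$ is a clique, then it is affinely dependent, so it lies in a large block and we are done. Otherwise some small separation $(V_1,V_2)$ separates two vertices of $Z$. Put $S=V_1\cap V_2$.

For $z\in\RR^V$ choose $a(z)\in\Aff(q,V)$ that agrees with $z$ on $S\cap Z$ and depends linearly on $z|_{S\cap Z}$. Let $z_i$ equal $z-a(z)$ on $(V_i\cap Z)-S$ and zero elsewhere, and define $\Omega_i$ by $z^T\Omega_iz'=z_i^T\Omega z_i'$. We have $\Omega z=\Omega(z_1+z_2)$, and the functions $z_1$ and $z_2'$ are always $\Omega$-orthogonal. It follows that $\Omega=\Omega_1+\Omega_2$ and that $\Omega_i$ annihilates $\Aff(q,V)$. The nonzero rows of $\Omega_i$ are indexed by vertices of $V_i\cap Z$, a proper subset of $Z$. In particular,
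\begin{equation}\label{eq:entries}
(\Omega_i)_{ab}\in\{0,\Omega_{ab}\}\quad\text{unless }a,b\in S.
\end{equation}
So the induction is complete once we show that $(\Omega_i)_{uv}=0$ for every nonadjacent pair $u,v\in S$ of $\hG$.

Take a small separation $(V_1',V_2')$ that separates $u$ from $v$, with $u\in X$ and $v\in Y$. Put
\[
\beta_i=\sum_{x\in X,\,y\in Y}(\Omega_i)_{xy}\;\bar x\wedge\bar y\in\textstyle\bigwedge^2U.
\]
Since $\Omega$ vanishes on $X\times Y$, we have $\beta_2=-\beta_1$. As $\Omega_1$ annihilates the affine functions,
\[
\sum_{a\in V_1'-V_2'}\ \sum_{b\in V}(\Omega_1)_{ab}\;\bar a\wedge\bar b=0.
\]
The terms with $b\in V_1'-V_2'$ cancel in pairs. By \eqref{eq:entries}, those with $b\in V_2'-V_1'$ add up to $\beta_1$. The remaining nonzero terms have $b\in S'\cap V_1=C\cup P$. Thus $\beta_1\in U\wedge\bar P$, and likewise $\beta_2\in U\wedge\bar Q$. Since $\bar P\cap\bar Q=0$, we obtain
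\[
\beta_1\in(\bar X\wedge\bar Y)\cap(\bar P\wedge\bar Q).
\]

Suppose that $\beta_1$ has rank $2w>0$, and let $W$ be its image as a map $U^*\to U$. Because $\bar X\cap\bar Y=0$, we can write $\beta_1=\sum_{k=1}^w x_k\wedge y_k$ with independent $x_k\in\bar X$ and independent $y_k\in\bar Y$. So $W$ meets both $\bar X$ and $\bar Y$ in dimension $w$. The same holds for $\bar P$ and $\bar Q$, and $W$ is a tie, a contradiction. Hence $\beta_1=\beta_2=0$. The bivectors $\bar x\wedge\bar y$ are independent, so $(\Omega_i)_{uv}=0$.
\end{proof}

\begin{corollary}\label{cor:bounds}
Generic configurations are tidy, and the rigidity matrix of $(\hG,q)$ has rank $\rho_d(G)$ for every tidy $q$. Consequently $r_d(G)\le r_d(\hG)=\rho_d(G)$ and $s_d(G)\le\tau_d(G)$.
\end{corollary}
\begin{proof}
For nondegenerate $q$, the stresses on the large blocks span a space of dimension $\sum_{B\in\cB}\binom{|B|-d}{2}$. So the rank is at most $\rho_d(G)$, with equality exactly when $q$ is tidy. By Theorem \ref{thm:tidy} equality holds for some $q$, and hence for every generic $p$. Every stress matrix of $(\hG,p)$ then annihilates $\cA(p)$, which has dimension $n-\tau_d(G)$.
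\end{proof}

\section{Stress kernels and folds}\label{sec:folds}

\subsection{Two preparatory lemmas}

The first lemma is a form of the linearity of contact loci used in \cite{GHT,G}. We include a proof.

\begin{lemma}\label{lem:contact}
Let $p$ be generic, let $\Omega$ be a stress matrix of $(G,p)$ of rank $s_d(G)$, and let $K=\ker\Omega$. Then the space $L=\{m_G(p,\delta):\delta\in K^d\}$ contains $m_G(z,z')$ for all $z,z'\in K$.
\end{lemma}
\begin{proof}
Near $p$ the space of stresses has constant dimension and varies smoothly. Since generic configurations are dense, all stress matrices near $p$ have rank at most $s_d(G)$.

Take a configuration $\eta$ and a smooth family $\omega(t)$ of stresses of $(G,p+t\eta)$ with $\Omega(0)=\Omega$. The rank of $\Omega(t)$ is constant for small $t$, so $z$ extends to a smooth family $z(t)\in\ker\Omega(t)$. Differentiating $z'^T\Omega(t)z(t)=0$ at $t=0$ gives $\langle\dot\omega,m_G(z,z')\rangle=0$.

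For $\eta=0$ the derivative $\dot\omega$ can be any stress of $(G,p)$. Hence $m_G(z,z')=m_G(p,\delta)$ for some $\delta$. For arbitrary $\eta$ we have $\dot\Omega p^j=-\Omega\eta^j$, and so
\[
0=\langle\dot\omega,m_G(p,\delta)\rangle=-\sum_j(\delta^j)^T\Omega\eta^j.
\]
Thus $\delta\in K^d$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $\omega$ be a weighting of the pairs in $X$ whose support is a connected graph on $X$. Then there is a function $t\in\RR^X$ such that $\sum t(u)t(v)\omega_{uv}(z(u)-z(v))^2>0$ for every nonconstant $z\in\RR^X$.
\end{lemma}
\begin{proof}
The case $|X|=1$ is vacuous. Otherwise remove a vertex $v$ so that the support stays connected, and choose $t$ on $X-v$ by induction. After a small perturbation, $c=\sum_u t(u)\omega_{uv}\ne0$. Put $t(v)=\varepsilon c$.

The quadratic form becomes $f_0+\varepsilon f_1$, where $f_0$ is positive semidefinite and vanishes only on the functions that are constant on $X-v$. On such a function $f_1(z)=c^2(z(u)-z(v))^2$ for any $u\ne v$. So $f_0+\varepsilon f_1$ is positive definite modulo constants for small $\varepsilon>0$.
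\end{proof}

\subsection{Existence of a fold}

Let $X$ be a finite set, and let $K_0\subseteq\RR^X$ be a subspace that contains the constants. Write
\[
M=\operatorname{span}\{m_X(z,z'):z,z'\in K_0\},\qquad T(q)=\{m_X(q,\delta):\delta\in K_0^d\}\quad(q\in K_0^d).
\]

\begin{lemma}\label{lem:fold}
Suppose that $\dim K_0\ge d+2$. Let $F\subseteq M$ be a subspace such that $F\cap\cE_X=\{0\}$ and $M=T(p)\oplus F$ for some spanning $p\in K_0^d$. Let $\cZ\subseteq K_0^d$ be an algebraic set of codimension at least two that is invariant under congruences. Then there are a spanning $q\in K_0^d-\cZ$ and some $\delta\in K_0^d$ such that $T(q)\cap F$ is a line spanned by $m_X(q,\delta)$, and $m_X(\delta)\notin T(q)+F$.
\end{lemma}
\begin{proof}
Put $r=\dim K_0-1\ge d+1$. Gram matrices identify $M$ with the symmetric matrices of order $r$, and $Y=m_X(K_0^d)$ with the positive semidefinite ones of rank at most $d$. Those of rank $d$ form a manifold $Y^\circ$ of dimension $N=rd-\binom d2$. On the spanning configurations, $m_X$ is a submersion onto $Y^\circ$ whose fibres are the congruence classes, and the tangent space at $m_X(q)$ is $T(q)$. Moreover,
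\[
\dim(Y-Y^\circ)=N-(r-d+1)\le N-2.
\]

Let $\pi:M\to M/F\cong\RR^N$ be the projection. Since $F\cap\cE_X=\{0\}$, some linear functional vanishes on $F$ and is positive on $\cE_X-\{0\}$. Hence $\pi|_Y$ is proper, and $\pi(Y)$ is closed and lies in a half-space. It has an interior point, since $M=T(p)\oplus F$. So its boundary disconnects $\RR^N$ and has dimension at least $N-1$.

Let $Y^c$ be the set of critical points of $\pi|_{Y^\circ}$, that is, of the points $m_X(q)\in Y^\circ$ with $T(q)\cap F\neq0$. This is an algebraic condition on $q$ that fails at $p$, so $\dim Y^c\le N-1$. Every boundary point of $\pi(Y)$ is the image of a point of $Y^c$ or of $Y-Y^\circ$. Therefore $\dim\pi(Y^c)=N-1$.

The set $m_X(\cZ)\cap Y^\circ$ has dimension at most $N-2$. By Sard's theorem we can thus find a point $x=m_X(q)\in Y^c$ with $q\notin\cZ$, near which $Y^c$ is a smooth hypersurface of $Y^\circ$ and $\pi|_{Y^c}$ is an immersion. Then $T(q)\cap F$ is a line, spanned by some $\sigma=m_X(q,\delta)$ with $\delta\in K_0^d$, and $\sigma$ is not tangent to $Y^c$.

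Let $\varphi$ be a functional on $M$ with kernel $T(q)+F$. Suppose that $m_X(q,\eta)$ is tangent to $Y^c$ for some $\eta\in K_0^d$. Choose a curve $q(s)\in K_0^d$ through $q$ with velocity $\eta$ and with $m_X(q(s))\in Y^c$. The hyperplanes $T(q(s))+F$ are the kernels of a smooth family of functionals $\varphi_s$ with $\varphi_0=\varphi$. Differentiating $\varphi_s(m_X(q(s),\delta))=0$, and using that $\varphi_s(\sigma)=0$ for all $s$, we obtain
\begin{equation}\label{eq:tangent}
\varphi(m_X(\eta,\delta))=0.
\end{equation}

These vectors $\eta$ form a hyperplane of $K_0^d$ that does not contain $\delta$. If $\varphi(m_X(\delta))=0$, then \eqref{eq:tangent} therefore holds for all $\eta\in K_0^d$, and $\varphi$ vanishes on $T(q+s\delta)+F$ for every $s$. The curve $m_X(q+s\delta)$ then stays in $Y^c$ for small $s$. Its velocity $2\sigma$ is not tangent to $Y^c$, so this is impossible. Hence $m_X(\delta)\notin T(q)+F$.
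\end{proof}

\section{Local connectivity and stress rank}\label{sec:main}

\subsection{The characterization}

Property \eqref{star} says that the ends of every edge of $\hG$ are globally linked in $G$ in $\RR^d$.

\begin{theorem}\label{thm:main}
For every graph $G$ and every $d\ge1$, the following are equivalent.
\begin{enumerate}
\item $G$ satisfies \eqref{star}.
\item The ends of every edge of $\hG$ are globally linked in $G$ in $\CC^d$.
\item The ends of every edge of $\hG$ are $d$-stress-linked in $G$.
\item $r_d(G)=\rho_d(G)$ and $s_d(G)=\tau_d(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume \textit{(d)}, and let $uv\in E(\hG)$. The pair is linked, since $r_d(G)=r_d(\hG)$. For generic $p$, the common kernel of the stress matrices of $(G,p)$ has dimension at most $n-\tau_d(G)=\dim\cA(p)$. It contains the common kernel for $(G+uv,p)$, which contains $\cA(p)$ because $p$ is tidy. So the two kernels agree, and \textit{(c)} holds. Theorem \ref{thm:G} gives \textit{(c)} $\Rightarrow$ \textit{(b)} $\Rightarrow$ \textit{(a)}.

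Now assume \textit{(a)}. Globally linked pairs are linked, so $r_d(G)=r_d(\hG)=\rho_d(G)$. Suppose that $s_d(G)<\tau_d(G)$. We shall find a generic framework and an equivalent one that differ on an edge of $\hG$.

For generic $p$, every stress matrix of $(G,p)$ decomposes uniquely as $\Omega=\sum_{B\in\cB}\Omega_B$, where the columns of $\Omega_B$ lie in $\Dep(p,B)$. Lemma \ref{lem:dep}\textit{(a)} gives
\begin{equation}\label{eq:kernel}
\ker\Omega=\bigcap_{B\in\cB}\ker\Omega_B,\qquad \rk\Omega=\sum_{B\in\cB}\rk\Omega_B.
\end{equation}
Almost every stress maximizes all the ranks $\rk\Omega_B$ at once, and these maxima do not depend on $p$. So there is a large block $B_0$ such that $\rk\Omega_{B_0}<|B_0|-d-1$ for every stress of every generic framework of $G$. Put $\cB'=\cB-\{B_0\}$.

Let $\cN$ be the space of vectors in $\RR^{E(\hG)}$ that vanish on $E$. The definition of tidiness and the equality $r_d(G)=r_d(\hG)$ give the following two facts.
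\begin{gather}
\text{For tidy $q$, a vector $\sigma$ is a strain of $(\hG,q)$ iff $\sigma_B\in\Str(q,B)$ for all $B\in\cB$.}\label{eq:strain}\\
\text{For generic $p$, no nonzero strain of $(\hG,p)$ lies in $\cN$.}\label{eq:nostrain}
\end{gather}

\noindent\emph{Step 1: the choice of $p$.} We find a generic $p$ with the following property:
\begin{equation}\label{eq:tame}
\text{if $\sigma\in\cN$, $\sigma_{B_0}\in\cE_{B_0}$ and $\sigma_B\in\Str(p,B)$ for all $B\in\cB'$, then $\sigma=0$.}
\end{equation}
Among the configurations that are spanning on every $B\in\cB'$, the spaces $\Str(p,B)$ vary continuously, and $\cE_{B_0}$ is a closed cone. So \eqref{eq:tame} is an open condition there, and it suffices to find one such configuration that satisfies it.

Start with any generic $p$, and let
\[
F_p=\{\sigma_{B_0}:\sigma\in\cN,\ \sigma_B\in\Str(p,B)\text{ for all }B\in\cB'\}.
\]
By \eqref{eq:strain} and \eqref{eq:nostrain}, $F_p\cap\Str(p,B_0)=0$. For any partition of $B_0$ into two nonempty parts, translating one part gives a nonzero member of $\Str(p,B_0)$ supported on the pairs between the parts. Hence some vector of $F_p^\perp$ is nonzero on one of these pairs. It follows that a vector $\omega\in F_p^\perp$ of maximal support has connected support.

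Apply Lemma \ref{lem:positive} to $\omega$. By Lemma \ref{lem:dep}\textit{(b)}, extend the resulting function $t$ to $V$ so that it is an affine function of $p$ on each $B\in\cB'$. After adding a small constant, we may assume that $t$ is nowhere zero and that each of these affine functions has a nonzero constant term.

Put $p'(v)=p(v)/t(v)$. For $B\in\cB'$ we have $\Aff(p',B)=t^{-1}\Aff(p,B)$. Thus $p'$ is spanning on $B$, and the stress matrices on $B$ are multiplied by $\operatorname{diag}(t)$ on both sides. Writing $\sigma'_{uv}=t(u)t(v)\sigma_{uv}$, we see that $\sigma_B\in\Str(p',B)$ if and only if $\sigma'_B\in\Str(p,B)$.

If $\sigma$ satisfies the hypotheses of \eqref{eq:tame} for $p'$, then $\sigma'_{B_0}\in F_p$, so $\sum t(u)t(v)\omega_{uv}\sigma_{uv}=0$. The choice of $t$ forces $\sigma_{B_0}=0$. Then $\sigma'=0$ by \eqref{eq:strain} and \eqref{eq:nostrain}. So $p'$ satisfies \eqref{eq:tame}. From now on $p$ is a generic configuration that satisfies \eqref{eq:tame}.

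\medskip\noindent\emph{Step 2: strains within the stress kernel.} Let $\Omega$, $K$ and $L$ be as in Lemma \ref{lem:contact}, so that $m_G$ maps $K^d$ into $L$. Let $K_B\subseteq\RR^B$ be the kernel of $\Omega_B$, viewed as a matrix on $B$. By \eqref{eq:kernel}, $K$ consists of the functions $z$ with $z|_B\in K_B$ for all $B\in\cB$.

For $q\in K_B^d$ put $T_B(q)=\{m_B(q,\delta):\delta\in K_B^d\}$. This space is spanned by the vectors $m_B(z,z')$ with $z\in\Aff(q,B)$ and $z'\in K_B$, so it depends only on $\Aff(q,B)$. For tidy $q\in K^d$ let
\[
\Sigma(q)=\{\sigma\in\RR^{E(\hG)}:\sigma_B\in T_B(q)\text{ for all }B\in\cB\}.
\]

By \eqref{eq:strain}, every $\sigma\in\Sigma(q)$ equals $m_{\hG}(q,\delta)$ for some $\delta$. On each large block $B$, any such $\delta$ differs from a member of $K_B^d$ by a trivial motion, whose coordinates lie in $\Aff(q,B)\subseteq K_B$. Hence $\delta\in K^d$. So $\delta\mapsto m_{\hG}(q,\delta)$ maps $K^d$ onto $\Sigma(q)$, and its kernel consists of all infinitesimal motions of $(\hG,q)$. By Corollary \ref{cor:bounds}, $\dim\Sigma(q)$ does not depend on $q$.

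Restriction to $E$ maps $\Sigma(q)$ into $L$, with kernel $\Sigma(q)\cap\cN$. For $q=p$ it is a bijection, by \eqref{eq:nostrain}. Therefore
\begin{equation}\label{eq:corank}
\text{$\{m_G(q,\delta):\delta\in K^d\}$ has codimension $\dim(\Sigma(q)\cap\cN)$ in $L$, for all tidy $q\in K^d$.}
\end{equation}

\noindent\emph{Step 3: a fold on $B_0$.} We apply Lemma \ref{lem:fold} with $X=B_0$ and $K_0=K_{B_0}$. The choice of $B_0$ gives $\dim K_0\ge d+2$. Let
\[
\cN'=\{\sigma\in\cN:\sigma_{B_0}\in M,\ \sigma_B\in T_B(p)\text{ for all }B\in\cB'\},\qquad F=\{\sigma_{B_0}:\sigma\in\cN'\}.
\]
By \eqref{eq:tame}, the map $\sigma\mapsto\sigma_{B_0}$ is injective on $\cN'$, and $F\cap\cE_{B_0}=\{0\}$. By \eqref{eq:nostrain}, $F\cap T_{B_0}(p)=0$.

Lemma \ref{lem:dep}\textit{(b)} provides a linear extension map $\ext:K_0\to K$ whose values are affine functions of $p$ on every $B\in\cB'$. We choose it so that it sends the restrictions of $1,p^1,\dots,p^d$ to these functions themselves.

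Let $z\in K_0$ and $\tilde z=\ext(z)$. By Lemma \ref{lem:contact} there is some $\delta\in K^d$ with $m_{\hG}(\tilde z,\tilde z)-m_{\hG}(p,\delta)\in\cN$. This vector lies in $\cN'$, because $\tilde z|_B\in\Aff(p,B)$ for $B\in\cB'$. Hence $m_{B_0}(z,z)\in T_{B_0}(p)+F$, and we conclude that $M=T_{B_0}(p)\oplus F$.

Let $\cZ$ be the set of $q\in K_0^d$ for which $\ext(q)$ is not proper. It is invariant under congruences, since $\ext(1)=1$. For each set $D$ of $d$ vertices, the map $z\mapsto\ext(z)|_D$ is onto $\RR^D$, because $p$ is proper. Affine dependence of $d$ points in $\RR^d$ is a condition of codimension at least two, so $\cZ$ has codimension at least two. Let $q_{B_0}$ and $\delta_{B_0}$ be the configurations given by Lemma \ref{lem:fold}.

\medskip\noindent\emph{Step 4: assembling the blocks.} Put $q_B=p|_B$ for $B\in\cB'$, and let
\[
\cA=\{z\in\RR^V:z|_B\in\Aff(q_B,B)\text{ for all }B\in\cB\}\subseteq K.
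\]
Each $q\in\cA^d$ has the form $q(v)=A_Bq_B(v)+b_B$ on $B$, where the matrix $A_B$ is a linear function of $q$. The configuration $\ext(q_{B_0})\in\cA^d$ is proper and has $A_{B_0}=I$. Its affine images show that $A_{B_0}$ takes every value. We claim that
\begin{equation}\label{eq:independent}
\text{for each $B\in\cB'$ there is some $q\in\cA^d$ with $\det A_{B_0}=0$ and $A_B=I$.}
\end{equation}
Indeed, take a small separation with $B_0\subseteq V_1$ and $B\subseteq V_2$. As $\ext(q_{B_0})$ is proper and $|V_1\cap V_2|\le d$, some singular affine image of $\ext(q_{B_0})$ agrees with $p$ on $V_1\cap V_2$. Use this image on $V_1$ and use $p$ on $V_2$.

It follows that almost every $q^*\in\cA^d$ is nondegenerate, and then $\cA(q^*)=\cA$. By Theorem \ref{thm:tidy}, the tidy configurations are dense in $\cA^d$. They all have the same space $\Sigma(q)=\Sigma$, defined by the conditions $\sigma_B\in T_B(q_B)$.

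By Step 3, $\Sigma\cap\cN$ is a line, spanned by a vector $\sigma$ with $\sigma_{B_0}=m_{B_0}(q_{B_0},\delta_{B_0})$. By \eqref{eq:corank}, the restriction of $\Sigma$ to $E$ is a hyperplane $L'$ of $L$. Choose $\varphi\in\RR^E$ orthogonal to $L'$ but not to $L$, and extend it by zero to $E(\hG)$. Since $\varphi\perp\Sigma$, we can write $\varphi=\sum_{B\in\cB}\varphi^B$, where $\varphi^B$ is supported on the pairs in $B$ and is orthogonal to $T_B(q_B)$.

As $\varphi\perp\cN$, we have $\varphi^{B_0}\perp F$. On the other hand, $\varphi^{B_0}$ is not orthogonal to $M$, for otherwise $\varphi$ would be orthogonal to $\Sigma(p)$ and hence to $L$. So $\varphi^{B_0}$ cuts out the hyperplane $T_{B_0}(q_{B_0})+F$ of $M$, and Lemma \ref{lem:fold} gives
\begin{equation}\label{eq:nonzero}
\langle\varphi^{B_0},m_{B_0}(\delta_{B_0})\rangle\ne0.
\end{equation}

For $B\in\cB'$ fix $\delta_B\in K_B^d$ with $m_B(q_B,\delta_B)=\sigma_B$. For $B\in\cB$ let $H_B$ be the $d\times d$ matrix with entries $\langle\varphi^B,m_B(\delta_B^j,\delta_B^k)\rangle$. Given a tidy $q\in\cA^d$, choose $\delta\in K^d$ with $m_{\hG}(q,\delta)=\sigma$. On $B$ it differs from $A_B^{-T}\delta_B$ by a trivial motion, so $m_B(\delta)-m_B(A_B^{-T}\delta_B)\in T_B(q_B)$. Hence
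\begin{equation}\label{eq:second}
\langle\varphi,m_G(\delta)\rangle=\sum_{B\in\cB}\tr\big(A_B^{-T}H_BA_B^{-1}\big)=\sum_{B\in\cB}\frac{\tr\big(\adj(A_B)^TH_B\adj(A_B)\big)}{(\det A_B)^2}.
\end{equation}

The right-hand side is a rational function on $\cA^d$, and we claim that it is not identically zero. The polynomial $\det A_{B_0}$ is irreducible, because $q\mapsto A_{B_0}$ is linear and surjective. By \eqref{eq:independent} it divides none of the other denominators. It does not divide its own numerator either. Indeed, $\tr H_{B_0}\neq0$ by \eqref{eq:nonzero}, so $(H_{B_0})_{jj}\ne0$ for some $j$, and this is the value of the numerator when $A_{B_0}=I-e_je_j^T$. This proves the claim. We may therefore fix a tidy $q\in\cA^d$ for which $m_G(\delta)\notin L'$.

\medskip\noindent\emph{Step 5: the equivalent frameworks.} Let $q_\pm=q\pm s\delta\in K^d$ for a small $s>0$. By \eqref{eq:avg},
\[
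m_{\hG}(q_+)-m_{\hG}(q_-)=4s\sigma,
\]
which is nonzero and vanishes on $E$. Choose $\eta_1,\dots,\eta_k\in K^d$ so that the vectors $m_G(q,\eta_i)$ form a basis of $L'$. For small $s$, the vectors $m_G(q_-,\eta_i)$ and $m_G(q_-,\delta)=-s\,m_G(\delta)$ span $L$. So $m_G:K^d\to L$ is a submersion at $q_-$.

No nonzero polynomial over $\QQ$ vanishes on $K^d$, since $p\in K^d$. Thus the generic configurations are dense in $K^d$. Choose a generic $q_+'\in K^d$ close to $q_+$. By the submersion property there is some $q_-'$ close to $q_-$ with $m_G(q_-')=m_G(q_+')$. By continuity $m_{\hG}(q_-')\ne m_{\hG}(q_+')$, which contradicts \textit{(a)}.
\end{proof}

\subsection{Rigid graphs}

A graph on $n\ge d+1$ vertices is rigid in $\RR^d$ if and only if $r_d(G)=dn-\binom{d+1}2$ \cite{AR}. Such a graph is $d$-connected. By \cite[Theorem 4.2]{GJ}, no separator of size $d$ in it contains two vertices that are separated by another separator of size $d$.

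\begin{corollary}\label{cor:rigid}
Let $G$ be a graph on $n\ge d+1$ vertices that is rigid in $\RR^d$. Then
\[
s_d(G)\le n-d-1-c_d(G),
\]
and equality holds if and only if $G$ is $d$-joined.
\end{corollary}
\begin{proof}
Rigidity gives $r_d(G)=r_d(\hG)=\rho_d(G)$. By Corollary \ref{cor:bounds} and Theorem \ref{thm:main}, it suffices to show that $\tau_d(G)=n-d-1-c_d(G)$.

By the result just quoted, every separator of size $d$ is a clique in $\hG$. So any two nonadjacent vertices of $\hG$ are separated by a clique, and $\hG$ is chordal. Its $k$ blocks are therefore the nodes of a clique tree \cite{BP}. Label each edge $BB'$ of the tree by $B\cap B'$. A label is a separator, so it has exactly $d$ elements, by $d$-connectivity and Lemma \ref{lem:sep}. In particular, every block has at least $d+1$ vertices.

Let $S$ be a set of $d$ vertices. Deleting the edges labelled $S$ splits the tree into parts that correspond to the components of $\hG-S$, which have the same vertex sets as the components of $G-S$. Summing over $S$ gives $c_d(G)=k-1$. Finally $n=\sum_B|B|-d(k-1)$, where the sum is over all blocks, and so $\tau_d(G)=\sum_B(|B|-d-1)=n-d-k$.
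\end{proof}

Together with \cite[Theorem 4.5]{GJ}, this shows that a single stress matrix certifies that every generic framework of a rigid graph is unique up to partial reflections, and that such a certificate exists whenever the statement is true.

\subsection{Examples}

Theorem \ref{thm:main} also covers nonrigid graphs. Let $G$ be the double banana, obtained by gluing two copies of $K_5$ along an edge and deleting that edge. Then $\rho_3(G)=17$ and $\tau_3(G)=2$. The generic stress is unique up to scale and is the sum of a rank one stress on each block. So both bounds are attained, and we recover the observation of \cite{GJ} that $G$ satisfies \eqref{star}.

The next example shows that conditions \textit{(a)} and \textit{(c)} of Theorem \ref{thm:main} are not equivalent pair by pair. The description of the stresses in its proof is due to Bolker and Roth \cite{BR}, and these bipartite graphs are familiar from Connelly's counterexamples to Hendrickson's conjecture \cite{Con91}.

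\begin{theorem}\label{thm:counter}
Let $d\ge3$, and let $G$ be obtained from $K_{d+2,d+2}$ by deleting an edge $uv$. Then $\{u,v\}$ is globally linked in $G$ in $\CC^d$, and hence in $\RR^d$. However, the generic frameworks of $G$ have no nonzero stress, and $\{u,v\}$ is not $d$-stress-linked in $G$.
\end{theorem}
\begin{proof}
Let the two classes be $a_0,\dots,a_{d+1}$ and $b_0,\dots,b_{d+1}$, with $u=a_{d+1}$ and $v=b_{d+1}$. For a complex configuration $q$, write $\ell_{ij}=m(q)_{a_ib_j}$. The matrix with entries
\[
(q(a_i)-q(a_0))^T(q(b_j)-q(b_0))=\tfrac12(\ell_{i0}+\ell_{0j}-\ell_{ij}-\ell_{00}),\qquad 1\le i,j\le d+1,
\]
has rank at most $d$, so it is singular. All its entries except the last are determined by $m_G(q)$. If $m_G(q)=m_G(p)$ with $p$ generic, then the leading $d\times d$ minor is a product of two nonzero determinants formed from $p$. So the last entry is determined as well, and hence so is $m(q)_{uv}$.

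Now let $\omega$ be a stress of a generic framework $(G+uv,p)$. Put $\alpha_i=(1,p(a_i))$ and $\beta_j=(1,p(b_j))$. The equilibrium conditions read $\sum_j\omega_{ij}\beta_j=x_i\alpha_i$ and $\sum_i\omega_{ij}\alpha_i=y_j\beta_j$, where $x_i$ and $y_j$ are the row and column sums of $\omega$. Hence
\[
\sum_i x_i\alpha_i\alpha_i^T=\sum_{i,j}\omega_{ij}\alpha_i\beta_j^T=\sum_j y_j\beta_j\beta_j^T.
\]
Since $2d+4\le\binom{d+2}2$, the generic matrices $\alpha_i\alpha_i^T$ and $\beta_j\beta_j^T$ are linearly independent. So all $x_i$ and $y_j$ vanish.

The stresses are therefore the multiples of $(\lambda_i\mu_j)$, where $\lambda$ and $\mu$ are the affine dependencies of the two classes. This stress is nonzero on $uv$. Thus $(G,p)$ has no nonzero stress while $(G+uv,p)$ has one, and the two common kernels differ.
\end{proof}

This disproves \cite[Conjecture 6.1]{G} for all $d\ge3$. Every connected component of the rigidity matroid of $G$ is a single edge, so it also disproves \cite[Conjecture 5.2]{GJ} in these dimensions. Both conjectures hold for $d=2$ by \cite{JT26}. Extending $E(G)$ to a basis of the rigidity matroid of the complete graph, we obtain for each $d\ge3$ a minimally rigid graph with a nonadjacent globally linked pair.

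\section{Concluding remarks}\label{sec:concluding}

\subsection{Gluing along two vertices}

Averaging also settles \cite[Conjecture 5.7]{GJ}. The planar case can be deduced from \cite{JT26} as well.

\begin{theorem}
Let $G$ be the union of graphs $G_1$ and $G_2$ that have exactly two common vertices $u,v$. Suppose that $\{u,v\}$ is not linked in $G_2$ in $\RR^d$. Then $\{u,v\}$ is globally linked in $G$ in $\RR^d$ if and only if it is globally linked in $G_1$ in $\RR^d$.
\end{theorem}
\begin{proof}
Sufficiency is clear, so suppose that $\{u,v\}$ is not globally linked in $G_1$. Call $\lambda\neq1$ a \emph{ratio} if $m(q_1)_{uv}=\lambda\,m(p_1)_{uv}$ for some equivalent frameworks $(G_1,p_1)$ and $(G_1,q_1)$ with $p_1$ generic.

There are infinitely many ratios. To see this, take one such pair and write $p_1=c+\delta$ and $q_1=c-\delta$. By \eqref{eq:avg}, the frameworks $(G_1,c\pm t\delta)$ are equivalent for all $t$. Extend the partial derivations with respect to the coordinates of $p_1$ to the field $\QQ(p_1,q_1)$. The Jacobian determinant of $c+t\delta$ with respect to these derivations is a polynomial in $t$ that equals $1$ at $t=1$. So $c+t\delta$ is generic for all but finitely many $t\in\QQ$. The quotient $m(c-t\delta)_{uv}/m(c+t\delta)_{uv}$ is a nonconstant rational function of $t$, since $m(c,\delta)_{uv}\neq0$, so it takes infinitely many values at these $t$.

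Next, a generic framework $(G_2,c_0)$ has an infinitesimal motion $\eta$ with $m(c_0,\eta)_{uv}\ne0$. After scaling it and adding an infinitesimal rotation, we have $\eta(u)-\eta(v)=c_0(u)-c_0(v)$. These linear conditions on $\eta$ have constant rank near $c_0$, so they have a smooth solution $\eta(c)$ for $c$ near $c_0$. For all but finitely many $t$, the map $c\mapsto c+t\eta(c)$ is a local diffeomorphism at $c_0$. The frameworks $(G_2,c\pm t\eta(c))$ are equivalent, and the quotient of their squared $uv$-distances is $(1-t)^2/(1+t)^2$.

Hence we can choose a ratio $\lambda$, witnessed by $p_1$ and $q_1$, for which the following set has nonempty interior: the configurations $p_2$ of $G_2$ that have an equivalent $q_2$ with $m(q_2)_{uv}=\lambda\,m(p_2)_{uv}$. This set is invariant under similarities. So it contains some $p_2$ that agrees with $p_1$ on $u,v$ and for which $p_1\cup p_2$ is generic. After a congruence, $q_2$ agrees with $q_1$ on $u,v$. The frameworks $(G,p_1\cup p_2)$ and $(G,q_1\cup q_2)$ show that $\{u,v\}$ is not globally linked in $G$.
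\end{proof}

\subsection{Algorithmic aspects}

\begin{corollary}
For each fixed $d$, deciding whether a graph satisfies \eqref{star}, and deciding whether it is $d$-joined, are in the class RP.
\end{corollary}
\begin{proof}
The graph $\hG$ is found by maximum flow computations. By Lemma \ref{lem:sep}, a clique of size $d+1$ in $\hG$ lies in a unique block, which consists of the clique and its common neighbours. So $\rho_d(G)$ and $\tau_d(G)$ can be computed in polynomial time.

As in the global rigidity test of \cite{GHT}, choose a random integer configuration $p$ and a random integer combination of a basis of its stresses. Accept if the rigidity matrix has rank $\rho_d(G)$ and the stress matrix has rank $\tau_d(G)$.

If the test accepts, then the rigidity matrix has the largest possible rank at $p$. The stress therefore extends continuously to nearby generic frameworks, and condition \textit{(d)} of Theorem \ref{thm:main} holds. Conversely, suppose that \textit{(d)} holds. By Cramer's rule, each random choice only has to avoid the zeros of a nonzero polynomial whose degree is polynomial in $n$. So integers from a range of polynomial size succeed with probability at least $1/2$. To test whether $G$ is $d$-joined, check in addition that $n\ge d+1$ and $\rho_d(G)=dn-\binom{d+1}{2}$.
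\end{proof}

\subsection{Open problems}

Our characterization is algebraic. A combinatorial one for $d\ge3$ would include a combinatorial characterization of global rigidity, and we do not obtain this. Nor do we characterize individual globally linked pairs for $d\ge3$, where Theorem \ref{thm:counter} shows that a new condition is needed. In particular, we do not know whether every pair that is globally linked in $\RR^d$ is globally linked in $\CC^d$.

\appendix
\section{Proof of Lemma \ref{lem:four}}\label{app}

Let $x,y,a,b$ be the dimensions of $X,Y,P,Q$. Put $I=P\cap X$ and $I'=Q\cap X$, with dimensions $i$ and $i'$. Consider the triples $(Y',P',Q')$ of subspaces of dimensions $y,a,b$ with $P'\cap X=I$, $Q'\cap X=I'$ and $P'\cap Q'=0$. They form an open subset of a product of Grassmannians, which contains $(Y,P,Q)$ and has dimension
\[
D=y(N-y)+(a-i)(N-a)+(b-i')(N-b).
\]
It suffices to show that the triples for which $X,Y',P',Q'$ have a tie form a set of dimension less than $D$.

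Let $W$ be a tie of dimension $2w$, and write $W_X,W_Y,W_P,W_Q$ for its intersections with $X,Y',P',Q'$. Put $J=W\cap I$ and $J'=W\cap I'$, with dimensions $j$ and $j'$. Then $J\oplus J'\subseteq W_X$, $W_P\cap I=J$ and $W_Q\cap I'=J'$. For fixed $w,j,j'$ we choose the subspaces in the following order.
\[
\begin{array}{l|l}
\text{choice}&\text{number of parameters}\\\hline
J\subseteq I,\quad J'\subseteq I' & j(i-j)+j'(i'-j')\\
W_X\text{ with }J\oplus J'\subseteq W_X\subseteq X & (w-j-j')(x-w)\\
W\supseteq W_X & w(N-2w)\\
W_Y,W_P,W_Q\subseteq W\text{ with }J\subseteq W_P,\ J'\subseteq W_Q & w^2+(w-j)w+(w-j')w\\
Y'\supseteq W_Y & (y-w)(N-y)\\
P'\supseteq I+W_P & (a-i-w+j)(N-a)\\
Q'\supseteq I'+W_Q & (b-i'-w+j')(N-b)
\end{array}
\]
Since $\dim(X+P)=x+a-i$ and $\dim(X+Q)=x+b-i'$, the total is
\[
D+w(x+y+a+b-2N)+j\big(N-\dim(X+P)-j\big)+j'\big(N-\dim(X+Q)-j'\big).
\]
The term containing $w$ is negative. If $j\ge1$, then $I\ne0$, so $\dim(X+P)\ge N-1$ and the term containing $j$ is not positive. The same applies to $j'$. Hence the total is less than $D$. \qed

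\end{document}
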